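\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\bg}{{\boldsymbol{\gamma}}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\ID}{\operatorname{ID}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Str}{\operatorname{Str}}

\title[Heat kernels and the simplicial norm]{Heat Kernels, Bounded Cocycles, and the Simplicial Norm of the $\widehat{A}$-class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a closed manifold with spin universal covering, Ma and Yu bounded the simplicial norm of the Poincar\'e dual of the $\Ah$-class by means of scalar curvature, injectivity radius and volume. We give a short proof whose only index theoretic input is the classical local index theorem. The proof treats even and odd dimensions together, and it replaces the volume of balls in their bound by its logarithm.
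\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}

A lower bound on scalar curvature says little about local geometry, but it does restrict topology. The model result is due to Lichnerowicz \cite{Lich}: positive scalar curvature forces the $\Ah$-genus of a closed spin manifold to be zero. Gromov \cite{Gr86,Gr23} proposed quantitative restrictions in terms of his simplicial norm \cite{Gr82}, which measures a real homology class by the least $\ell^1$-size of a singular cycle in it.

Ma-Wang-Yu-Zhu \cite{MWYZ} estimated the $\Ah$-genus using scalar curvature, volume and an isoperimetric constant. Ma-Yu \cite{MY} then estimated the simplicial norm of the Poincar\'e dual of every component of the $\Ah$-class. Their proof rests on a small scale version of the higher index theorem of Connes-Moscovici \cite{CM}. It requires finite propagation idempotents, their Connes-Chern character in a quantitative homology theory, and a rescaling analysis in weighted Sobolev spaces.

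The closest later work is that of Ma-Wang-Xie-Yu-Zhu \cite{MWXYZ1}, who combined that index theorem with heat kernel estimates to show that these norms vanish under positive scalar curvature. The same authors have since proved the vanishing of all higher $\Ah$-genera in that situation \cite{MWXYZ2}. For the fundamental class, an integral scalar curvature bound appears in \cite{OAI}.

The purpose of this article is to prove the estimate of Ma-Yu directly from the heat equation. No result of the papers just mentioned is used.

\subsection{Simplicial norm estimate}

Throughout, $M$ is a closed connected oriented Riemannian manifold of dimension $m$, with universal covering $X$ and deck group $\Gamma$. We assume $m\geqslant2$, as the lower dimensions are trivial. Homology has real coefficients, $\|\cdot\|_{\ell^1}$ is the simplicial norm, and $\Ah^{[i]}$ is the degree $i$ part of the $\Ah$-class or of its Chern-Weil form. The letter $C_m$ stands for positive constants depending only on $m$.

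\begin{theo}[Ma-Yu {\cite[Theorem 1.1]{MY}}]\label{main}
Let $k_0\in\R$ and $i_0,V_0,V_1>0$. Assume that $X$ is spin, that $\Sc\geqslant k_0$ and $\Vol(M)\leqslant V_1$, that $X$ has injectivity radius at least $i_0$, and that all balls of radius $i_0$ in $X$ have volume at most $V_0$. Then for $0\leqslant i\leqslant m$,
\begin{equation}
\big\|\Ah^{[i]}(TM)\cap[M]\big\|_{\ell^1}\leqslant C_m\big(|k_0|^{m/2}+i_0^{-m}\big)^{m-i+1}V_0^{m-i}V_1.
\end{equation}
\end{theo}

\subsection{A heat kernel inequality}

Let $p_t(x,y)$ be the heat kernel of the nonnegative Laplacian $\Delta$ on functions on $X$. Its diagonal descends to $M$. By an \emph{equivariant partition of unity} we mean the translates $\phi_\gamma=\phi\circ\gamma^{-1}$, $\gamma\in\Gamma$, of a nonnegative function $\phi\in C_c^\infty(X)$ with $\sum_\gamma\phi_\gamma=1$. Its \emph{slope} is
\begin{equation}
h=\sup_{x\in X}\sum_{\gamma\in\Gamma}|d\phi_\gamma(x)|.
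\end{equation}
Theorem \ref{main} will follow from the next inequality.

\begin{theo}\label{heat}
Assume that $X$ is spin and $\Sc\geqslant k_0$. For every equivariant partition of unity, of slope $h$, and every $t>0$,
\begin{equation}\label{eq:heat}
\big\|\Ah^{[i]}(TM)\cap[M]\big\|_{\ell^1}\leqslant 2^{m/2}\big(h\sqrt{2\pi t}\,\big)^{m-i}e^{-k_0t/4}\int_Mp_t(x,x)\,dx.
\end{equation}
\end{theo}

When $k_0>0$, letting $t\to\infty$ recovers the vanishing theorem of \cite{MWXYZ1}.

The idea is as follows. Put $n=m-i$, twist the Dirac operator of $X\times\R^n$ by the connection $d+\sum_j\epsilon_jf_j\,d\theta_j$, and keep the part of the heat supertrace which is linear in each $\epsilon_j$. This part is a loop of $n+1$ heat kernels on $X$ with the $df_j$ inserted between them. Let the $f_j$ run through the partition of unity and sum against a bounded cocycle. The integral over $M$ is independent of $t$, and the local index theorem evaluates it as $t\to0$. On the other hand, Kato's inequality replaces the spinor heat kernels by scalar ones, and the semigroup law then collapses the loop to $p_t(x,x)$.

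The ingredients have a long history. The twist is that of Lusztig \cite{Lus}, and the independence of $t$ is the argument of McKean-Singer \cite{MS}. The loop is an antisymmetrized Jaffe-Lesniewski-Osterwalder cochain \cite{JLO}, whose small time limit is known \cite{BF}. The resulting identity is a form of the Connes-Moscovici theorem for bounded cocycles, related to Lott's superconnection proof \cite{Lott}; here it is derived from the ordinary local index theorem. The use of a partition of unity of small slope is Gromov's smoothing method \cite[\S\,2.4]{Gr82}, which already handles $i=0$ without curvature assumptions. Bounding an index by a scalar heat trace is also classical, see \cite{Ber}.

Besides the local index theorem, we quote Gromov's description of the simplicial norm by bounded group cocycles, standard heat kernel bounds, and Croke's isoperimetric inequality. Each is stated where it is needed.

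\subsection{A $C^0$-stable bound}

For a ball $B\subset X$, let $\ID(B)$ be the infimum of $\operatorname{Area}(\pa\Sigma)/\Vol(\Sigma)^{(m-1)/m}$ over smooth domains $\Sigma$ with compact closure in $B$. The injectivity radius enters our proof only through this constant, and we obtain the following sharper statement.

\begin{theo}\label{stable}
Assume that $X$ is spin and $\Sc\geqslant k_0$. Let $r,\delta,V_0>0$ be such that every ball $B\subset X$ of radius $r$ has $\ID(B)\geqslant\delta$ and $\Vol(B)\leqslant V_0$. Then
\begin{equation}\label{eq:stable}
\big\|\Ah^{[i]}(TM)\cap[M]\big\|_{\ell^1}\leqslant \frac{C_m}{\delta^{m}}\big(|k_0|+r^{-2}\big)^{i/2}\bigg(\frac{\log\big(2+V_0(\delta r)^{-m}\big)}{r}\bigg)^{m-i}\Vol(M).
\end{equation}
\end{theo}

This also implies the bound for aspherical manifolds in \cite[Theorem 1.2]{MY}.

\subsection{Organization of the article}

Bounded cocycles and partitions of unity are the subject of \S\,\ref{S2}. The index formula is set up in \S\,\ref{S3}, and \S\,\ref{S4} deduces the three theorems above from it. Two propositions are used along the way and proved afterwards: the one on the Dirac heat kernel in \S\,\ref{S5}, and the one on the scalar heat kernel in \S\,\ref{S6}.

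\section{Bounded cocycles and partitions of unity}\label{S2}

This section contains the topological part of the argument. We express the simplicial norm through differential forms in \S\,\ref{S21}, sum tensor fields against a cocycle in \S\,\ref{S22}, and construct a partition of unity of small slope in \S\,\ref{S23}.

\subsection{The dual description of the simplicial norm}\label{S21}

A \emph{bounded $n$-cocycle} is a bounded function $\beta\colon\Gamma^{n+1}\to\R$, invariant under the diagonal left action, such that $\sum_{j=0}^{n+1}(-1)^j\beta(\gamma_0,\dots,\widehat{\gamma_j},\dots,\gamma_{n+1})=0$. Through the classifying map it determines a class $[\beta]\in H^n(M)$. Gromov's duality principle and mapping theorem \cite[\S\S\,1.1, 3.1]{Gr82}, see also \cite[Chapters 5, 6]{Fri}, say that for $\alpha\in H_n(M)$,
\begin{equation}\label{dual}
\|\alpha\|_{\ell^1}=\sup\big\{|\langle[\beta],\alpha\rangle| : \beta\text{ a bounded $n$-cocycle},\ \|\beta\|_\infty\leqslant1\big\}.
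\end{equation}

Fix an equivariant partition of unity. Then $\int_Mu=\int_X\phi u$ for any invariant density $u$ on $X$. The class $[\beta]$ is represented by the invariant form
\begin{equation}\label{whitney}
\omega_\beta=\sum_{\gamma_0,\dots,\gamma_n}\beta(\gamma_0,\dots,\gamma_n)\,\phi_{\gamma_0}\,d\phi_{\gamma_1}\wedge\dots\wedge d\phi_{\gamma_n}.
\end{equation}
This is the usual \v{C}ech-de Rham formula. Indeed, since $\sum\phi_\gamma=1$ and $\sum d\phi_\gamma=0$, it defines an equivariant chain map from the standard resolution of $\R$ to the de Rham complex of $X$ which is the identity on constants. Any such map induces the canonical homomorphism $H^*(\Gamma)\to H^*(M)$.

\subsection{Summing against a cocycle}\label{S22}

We write $\bg=(\gamma_1,\dots,\gamma_n)\in\Gamma^n$.

\begin{defi}
A family $(T_\bg)_{\bg\in\Gamma^n}$ of tensor fields on $X$ is \emph{admissible} if
\begin{enumerate}
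\item[(i)] $\gamma_*T_{(\gamma_1,\dots,\gamma_n)}=T_{(\gamma\gamma_1,\dots,\gamma\gamma_n)}$ for all $\gamma\in\Gamma$;
\item[(ii)] $\sum_\bg|T_\bg|$ is bounded on $X$;
\item[(iii)] the sum of $T_\bg$ over any one index $\gamma_j$, the others being fixed, is zero.
\end{enumerate}
\end{defi}

\begin{lemma}\label{descent}
If $(T_\bg)$ is admissible and $\beta$ is a bounded $n$-cocycle, then
\begin{equation}
T^\beta=\sum_{\bg\in\Gamma^n}\beta(\gamma_0,\bg)\,T_\bg
\end{equation}
is independent of $\gamma_0$ and $\Gamma$-invariant.
\end{lemma}

\begin{proof}
The cocycle identity writes $\beta(\gamma_0,\bg)-\beta(\gamma_0',\bg)$ as a sum of $n$ bounded terms, each omitting one of $\gamma_1,\dots,\gamma_n$. By (ii) and (iii), these terms contribute zero. By (i), applying $\gamma_*$ merely replaces $\gamma_0$ by $\gamma\gamma_0$.
\end{proof}

For example, $T_\bg=d\phi_{\gamma_1}\wedge\dots\wedge d\phi_{\gamma_n}$ is admissible, and \eqref{whitney} gives $\omega_\beta=\sum_{\gamma_0}\phi_{\gamma_0}T^\beta=T^\beta$.

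\subsection{A partition of unity of small slope}\label{S23}

\begin{lemma}\label{slope}
Suppose that $\Vol B(x,r/2)\geqslant V_->0$ and $\Vol B(x,r)\leqslant V_0$ for all $x\in X$. Then there is an equivariant partition of unity with
\begin{equation}
h\leqslant 8e\,r^{-1}\big(1+\log(V_0/V_-)\big).
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth $\Gamma$-invariant function $\chi\colon X\times X\to[0,1]$, equal to $1$ where $d(x,y)\leqslant r/2$ and to $0$ where $d(x,y)\geqslant r$, with $|d_x\chi|\leqslant4/r$. It is obtained by mollifying a Lipschitz function of $d(x,y)$ on $\Gamma\backslash(X\times X)$. Let $F$ be a bounded Borel fundamental domain, let $q=\lfloor1+\log(V_0/V_-)\rfloor$, and set
\[
N(x)=\int_X\chi(x,y)^q\,dy\geqslant V_-,\qquad \phi_\gamma(x)=\frac1{N(x)}\int_{\gamma F}\chi(x,y)^q\,dy.
\]
This is an equivariant partition of unity. By the quotient rule and H\"older's inequality,
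\[
\sum_\gamma|d\phi_\gamma(x)|\leqslant\frac{8q}{rN(x)}\int_{B(x,r)}\chi(x,y)^{q-1}dy\leqslant\frac{8q}r\Big(\frac{V_0}{N(x)}\Big)^{1/q}\leqslant\frac{8eq}r.\qedhere
\]
\end{proof}

\section{A heat kernel index formula}\label{S3}

We introduce the twisted Dirac operator in \S\,\ref{S31} and derive the index formula from its properties in \S\,\ref{S32}. From now on $X$ is spin and $\Sc\geqslant k_0$. Since $\Ah^{[i]}=0$ unless $4$ divides $i$, we assume that it does, and we put $n=m-i$. Thus $m+n$ is even, whatever the parity of $m$.

\subsection{The twisted Dirac operator}\label{S31}

Let $Z=X\times\R^n$, with coordinates $\theta_1,\dots,\theta_n$ on the second factor and $\pa_j=\pa/\pa\theta_j$. Its $\mathbb Z_2$-graded spinor bundle $S$ has rank $2^{(m+n)/2}$ and is pulled back from $X$. Write $c(\cdot)$ for Clifford multiplication, $\str$ for the supertrace on $S$, and $e_j=c(d\theta_j)$, so that $e_j^2=-1$. The Dirac operator of $Z$ is $D+\sum_je_j\pa_j$, where $D$ differentiates along $X$, anticommutes with every $e_j$, and satisfies the Lichnerowicz formula $D^2=\nabla^*\nabla+\Sc/4$ on $X$.

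Consider the finite dimensional commutative algebra
\begin{equation}
\mathcal R=\mathbb C[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^2,\dots,\epsilon_n^2),
\end{equation}
and let $[\,\cdot\,]_\epsilon$ denote the coefficient of $\epsilon_1\cdots\epsilon_n$. Let $f=(f_1,\dots,f_n)$ with $f_j\in C_c^\infty(X)+\R$. We give the trivial bundle $Z\times\mathcal R$ the connection $d+\sum_j\epsilon_jf_j\,d\theta_j$. Its curvature is $\sum_j\epsilon_j\,df_j\wedge d\theta_j$, and the twisted Dirac operator is
\begin{equation}\label{Df}
D_f=D+\sum_je_j(\pa_j+\epsilon_jf_j).
\end{equation}
This is a bounded perturbation of a self-adjoint operator, so $e^{-tD_f^2}$ is defined by holomorphic functional calculus. It has a smooth kernel and commutes with $D_f$ and with translations in $\theta$. We may therefore define a function $\rho_t(f)$ and a vector field $v_t(f)$ on $X$, both complex valued, by
\begin{equation}
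\begin{split}
\rho_t(f)(x)&=\big[\str\,e^{-tD_f^2}(z,z)\big]_\epsilon,\\
\langle\xi,v_t(f)(x)\rangle&=\tfrac12\big[\str\big(c(\xi)\,(D_fe^{-tD_f^2})(z,z)\big)\big]_\epsilon,
\end{split}
\end{equation}
where $z=(x,\theta)$ and $\xi\in T_x^*X$. For $f=(\phi_{\gamma_1},\dots,\phi_{\gamma_n})$ we denote them by $\rho_{t,\bg}$ and $v_{t,\bg}$.

\subsection{The index formula}\label{S32}

The next proposition is proved in \S\,\ref{S5}.

\begin{prop}\label{local}
\leavevmode
\begin{enumerate}
\item[(a)] The families $(\rho_{t,\bg})$ and $(v_{t,\bg})$ are admissible, with the bound in \textup{(ii)} locally uniform in $t>0$. Moreover,
\begin{equation}\label{l1}
\sum_\bg|\rho_{t,\bg}(x)|\leqslant2^{(m+n)/2}\Big(\frac t{4\pi}\Big)^{n/2}h^ne^{-k_0t/4}\,p_t(x,x).
\end{equation}
\item[(b)] For every $\bg$, we have $\frac d{dt}\int_X\phi\,\rho_{t,\bg}\,dx=\int_X\langle d\phi,v_{t,\bg}\rangle\,dx$.
\item[(c)] There is a constant $\kappa=\pm(\sqrt{-1}/2\pi)^n$ such that, as $t\to0$,
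\[
\sum_\bg\big|\rho_{t,\bg}\,dx-\kappa\,d\phi_{\gamma_1}\wedge\dots\wedge d\phi_{\gamma_n}\wedge\Ah^{[i]}(TX)\big|\longrightarrow0
\]
uniformly on compact subsets of $X$.
\end{enumerate}
\end{prop}

\begin{theo}\label{index}
For every bounded $n$-cocycle $\beta$ and every $t>0$,
\begin{equation}
\int_M\rho_t^\beta\,dx=\kappa\,\big\langle[\beta],\Ah^{[i]}(TM)\cap[M]\big\rangle.
\end{equation}
\end{theo}

\begin{proof}
By (a) and Lemma \ref{descent}, $\rho_t^\beta$ and $v_t^\beta$ are $\Gamma$-invariant. Integrate (b) in $t$ and sum against $\beta$, which (a) permits. We get
\[
\int_M\rho_{t_2}^\beta\,dx-\int_M\rho_{t_1}^\beta\,dx=\int_{t_1}^{t_2}\!\!\int_X\langle d\phi,v_t^\beta\rangle\,dx\,dt=\int_{t_1}^{t_2}\!\!\int_F\Big\langle\sum_\gamma d\phi_\gamma,v_t^\beta\Big\rangle dx\,dt=0,
\]
where $F$ is a fundamental domain. So $\int_M\rho_t^\beta\,dx=\int_X\phi\rho_t^\beta\,dx$ is constant in $t$. By (c), its limit as $t\to0$ is $\kappa\int_M\omega_\beta\wedge\Ah^{[i]}(TM)$.
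\end{proof}

\section{Simplicial norm estimates}\label{S4}

We prove Theorem \ref{heat} in \S\,\ref{S41}, and then choose $t$ and the partition of unity in \S\,\ref{S42}.

\subsection{The heat kernel inequality}\label{S41}

\begin{proof}[Proof of Theorem \ref{heat}]
If $\|\beta\|_\infty\leqslant1$, then Theorem \ref{index} and \eqref{l1} give
\[
\big|\big\langle[\beta],\Ah^{[i]}(TM)\cap[M]\big\rangle\big|\leqslant(2\pi)^n\,2^{(m+n)/2}\Big(\frac t{4\pi}\Big)^{n/2}h^ne^{-k_0t/4}\int_Mp_t(x,x)\,dx.
\]
The right side is that of \eqref{eq:heat}, and \eqref{dual} finishes the proof.
\end{proof}

\subsection{Choice of scale}\label{S42}

The following curvature free bounds are proved in \S\,\ref{S6}.

\begin{prop}\label{scalar}
If $\ID(B(x,r))\geqslant\delta>0$ for all $x\in X$, then for all $x\in X$ and $t>0$,
\begin{equation}
\Vol B(x,r/2)\geqslant\Big(\frac{\delta r}{2m}\Big)^m,\qquad p_t(x,x)\leqslant C_m\delta^{-m}\big(t^{-1}+r^{-2}\big)^{m/2}.
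\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{stable}]
Put $\Lambda=|k_0|+r^{-2}$ and $t=1/\Lambda$. Then $e^{-k_0t/4}\leqslant e^{1/4}$. Proposition \ref{scalar} and Lemma \ref{slope} give $p_t(x,x)\leqslant C_m\delta^{-m}\Lambda^{m/2}$ and a partition of unity with $h\leqslant C_mr^{-1}\log(2+V_0(\delta r)^{-m})$. Substituting into \eqref{eq:heat} yields \eqref{eq:stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the setting of Theorem \ref{stable} we have $V_0(\delta r)^{-m}\geqslant(2m)^{-m}$ by Proposition \ref{scalar}. Hence the logarithm in \eqref{eq:stable} is at most $C_mV_0(\delta r)^{-m}$. Using $r^{-1}\leqslant\Lambda^{1/2}$ and $i+n=m$, we obtain
\begin{equation}\label{weak}
\big\|\Ah^{[i]}(TM)\cap[M]\big\|_{\ell^1}\leqslant C_m\big(\delta^{-m}\Lambda^{m/2}\big)^{n+1}V_0^n\Vol(M).
\end{equation}

Croke \cite[Theorem 11]{Cro} proved that $\operatorname{Area}(\pa\Sigma)\geqslant\delta_m\Vol(\Sigma)^{(m-1)/m}$, with $\delta_m>0$ depending only on $m$, for every compact domain $\Sigma$ in which each geodesic reaches the boundary and minimizes until it does. A compact domain in $B(x,i_0/2)$ has this property, since its diameter in $X$ is less than the injectivity radius. So \eqref{weak} applies with $r=i_0/2$ and $\delta=\delta_m$. Then $\Lambda^{m/2}\leqslant C_m(|k_0|^{m/2}+i_0^{-m})$, and the theorem follows.
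\end{proof}

Taking $r=1$ in \eqref{weak} instead gives \cite[Theorem 1.2]{MY}, because a contractible manifold is spin.

\section{Local index computation}\label{S5}

This section proves Proposition \ref{local}. The classical facts we need are listed in \S\,\ref{S51}, and parts (a), (b), (c) occupy \S\S\,\ref{S52}--\ref{S54}. Norms of endomorphisms are operator norms.

\subsection{Three classical facts}\label{S51}

First, the Lichnerowicz formula and Kato's inequality give the domination
\begin{equation}\label{kato}
|e^{-sD^2}(x,y)|\leqslant e^{-k_0s/4}p_s(x,y),
\end{equation}
see \cite{HSU} and \cite[Chapter VII]{Gun}.

Second, $X$ has bounded geometry, so for each $T>0$ there is $C$ such that
\begin{equation}\label{gauss}
p_s(x,y)+s^{1/2}\big|(De^{-sD^2})(x,y)\big|\leqslant Cs^{-m/2}e^{-d(x,y)^2/(Cs)},\qquad0<s\leqslant T.
\end{equation}
These standard bounds follow from finite propagation speed and elliptic estimates at scale $\sqrt s$, see \cite{CGT,Don}. By volume comparison, the integral of the right side in either variable is bounded uniformly for $s\leqslant T$. Here $C$ depends on $M$. We use \eqref{gauss} only to justify convergence, and $C$ does not enter the final estimates.

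Third, we need the local index theorem \cite[Theorem 4.1]{BGV}. Let $W$ be a trivial bundle over $Z$ whose connection form is bounded together with all its derivatives. Let $\Omega$ be its curvature and $D_W$ the twisted Dirac operator. Then, locally uniformly on $Z$,
\begin{equation}\label{lit}
\lim_{t\to0}\str\,e^{-tD_W^2}(z,z)\,dz=\Big(\Ah(TZ)\wedge\exp\big(\tfrac{\sqrt{-1}}{2\pi}\Omega\big)\Big)^{[m+n]}
\end{equation}
as forms with values in $\operatorname{End}(W)$. The theorem concerns the coefficients of the diagonal heat expansion. That expansion is a local construction, valid in bounded geometry as on a closed manifold \cite[Proposition 2.11]{Roe}. Its coefficients are polynomials in the jets of the connection form, so the connection need not be unitary.

\subsection{Duhamel's formula}\label{S52}

For bounded endomorphism fields $b_1,\dots,b_l$ of $S$ over $X$, put
\[
K_t(b_1,\dots,b_l)=\int_{s_0+\dots+s_l=t}e^{-s_0D^2}b_1e^{-s_1D^2}\cdots b_le^{-s_lD^2}\,ds.
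\]
The integral is over a simplex of volume $t^l/l!$, with $s_j\geqslant0$ and $ds=ds_1\cdots ds_l$. By \eqref{kato},
\begin{multline}\label{loop}
|K_t(b_1,\dots,b_l)(x,x)|\\
\leqslant e^{-k_0t/4}\int\!\!\int_{X^l}p_{s_0}(x,y_1)\,|b_1(y_1)|\,p_{s_1}(y_1,y_2)\cdots|b_l(y_l)|\,p_{s_l}(y_l,x)\,dy\,ds.
\end{multline}
If every $|b_j|$ is replaced by $1$, the double integral equals $p_t(x,x)\,t^l/l!$ by the semigroup law.

Squaring \eqref{Df}, and noting that $(\sum_j\epsilon_jf_je_j)^2=0$, we find
\begin{equation}
D_f^2=D^2-\sum_j\pa_j^2+\sum_j\epsilon_jB_j,\qquad B_j=c(df_j)e_j-2f_j\pa_j.
\end{equation}
Each $\pa_j$ commutes with all the operators in this formula. Since $\epsilon_j^2=0$, the Duhamel series terminates:
\begin{equation}\label{duhamel}
e^{-tD_f^2}=e^{t\sum_j\pa_j^2}\sum_{l=0}^n(-1)^l\sum_{j_1,\dots,j_l\text{ distinct}}\epsilon_{j_1}\cdots\epsilon_{j_l}\,K_t(B_{j_1},\dots,B_{j_l}).
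\end{equation}
Here $K_t$ is expanded multilinearly and the $\pa_j$ are moved onto the Euclidean heat operator. For a monomial $P$, the kernel of $P(\pa)e^{t\sum\pa_j^2}$ on the diagonal of $\R^n$ is a constant depending continuously on $t$. It equals $(4\pi t)^{-n/2}$ if $P=1$, and it vanishes if $P$ is odd in some variable.

\begin{proof}[Proof of Proposition \ref{local}\,\textup{(a)}]
Every $\gamma\in\Gamma$ preserves the orientation and the unique spin structure of $X$. It therefore lifts, up to sign, to an automorphism of $S$ preserving the connection, the grading and Clifford multiplication. This gives (i) for both families.

We turn to (ii). In a term of \eqref{duhamel} each $B_j$ occurs at most once, so the summands $-2f_j\pa_j$ contribute nothing on the diagonal. Thus
\begin{equation}\label{rho}
\rho_t(f)(x)=\frac{(-1)^n}{(4\pi t)^{n/2}}\sum_{\sigma\in\mathfrak S_n}\str\,K_t\big(c(df_{\sigma(1)})e_{\sigma(1)},\dots,c(df_{\sigma(n)})e_{\sigma(n)}\big)(x,x).
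\end{equation}
Take $f_j=\phi_{\gamma_j}$, apply \eqref{loop}, and sum over $\bg$ using $\sum_\gamma|d\phi_\gamma|\leqslant h$. Each of the $n!$ permutations contributes at most
\[
(4\pi t)^{-n/2}\,2^{(m+n)/2}\,e^{-k_0t/4}\,h^n\,p_t(x,x)\,t^n/n!,
\]
which proves \eqref{l1}.

By \eqref{Df} and \eqref{duhamel}, $[(D_fe^{-tD_f^2})(z,z)]_\epsilon$ is a finite linear combination, with coefficients continuous in $t$, of the values at $(x,x)$ of the kernels of
\[
e_jK_t(b_{\sigma(1)},\dots,b_{\sigma(n)}),\quad f_{\sigma(1)}e_{\sigma(1)}K_t(b_{\sigma(2)},\dots,b_{\sigma(n)}),\quad DK_t(b_{\sigma(1)},\dots,b_{\sigma(n)}),
\]
where each $b_k$ is $c(df_k)e_k$ or $f_k$. Since $\sum_\gamma(\phi_\gamma+|d\phi_\gamma|)\leqslant1+h$, the first two types are summed over $\bg$ as before. For $n\geqslant1$, the same computation bounds the sum of the third type by a constant multiple of
\[
\int_0^t\!\int_X\big|(De^{-sD^2})(x,y)\big|\,p_{t-s}(y,x)\,dy\,ds.
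\]
Apply \eqref{gauss} to both factors, bounding the one with the longer time by its supremum and integrating the other. The inner integral is then $O(s^{-1/2})$, uniformly in $x$ and locally uniformly in $t>0$. This proves (ii) for $v_{t,\bg}$. For $n=0$ it is immediate from \eqref{gauss}.

The same majorants allow us to sum over one index $\gamma_j$ under the integral signs. The result is $\rho_t(f)$ or $v_t(f)$ with $f_j\equiv1$. Let $f'$ be obtained from this $f$ by replacing $f_j$ with $0$, and let $G=1+\epsilon_j\theta_j$. Then $D_f=G^{-1}D_{f'}G$. As the kernels decay like Gaussians in $\theta$, also $e^{-tD_f^2}=G^{-1}e^{-tD_{f'}^2}G$. On the diagonal the factors $G^{\pm1}$ cancel, and $D_{f'}$ does not involve $\epsilon_j$. Hence $\rho_t(f)=0$ and $v_t(f)=0$, which is (iii).
\end{proof}

\subsection{Variation in time}\label{S53}

\begin{proof}[Proof of Proposition \ref{local}\,\textup{(b)}]
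The operator $L=D_fe^{-tD_f^2}$ is odd, and $D_fL+LD_f=-2\frac d{dt}e^{-tD_f^2}$. Let $u\in C_c^\infty(Z)$, and write $\Str$ for the integral of the $\mathcal R$-valued supertrace of a kernel along the diagonal. Integration by parts gives $\Str(uLD_f)=-\Str(D_fuL)$, so
\[
\frac d{dt}\Str\big(ue^{-tD_f^2}\big)=\frac12\Str\big((D_fu-uD_f)L\big)=\frac12\Str\big(c(du)L\big).
\]
Choose $u(x,\theta)=\phi(x)\psi(\theta)$ with $\int\psi=1$. The kernels on the diagonal do not depend on $\theta$, so the terms containing $\pa_j\psi$ integrate to zero. Now take the coefficient of $\epsilon_1\cdots\epsilon_n$.
\end{proof}

\subsection{The small time limit}\label{S54}

\begin{proof}[Proof of Proposition \ref{local}\,\textup{(c)}]
Apply \eqref{lit} to $W=Z\times\mathcal R$. We have $\Ah(TZ)=\Ah(TX)$ and
\[
\Big[\exp\Big(\tfrac{\sqrt{-1}}{2\pi}\sum_j\epsilon_j\,df_j\wedge d\theta_j\Big)\Big]_\epsilon=\kappa\,df_1\wedge\dots\wedge df_n\wedge d\theta_1\wedge\dots\wedge d\theta_n,
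\]
with $\kappa=\pm(\sqrt{-1}/2\pi)^n$. Hence each single term of the sum in (c) tends to zero locally uniformly.

Fix a compact set $Q\subset X$. For all but finitely many $\bg$, some $\phi_{\gamma_j}$ is supported at distance at least $1$ from $Q$. For these $\bg$ the limiting form vanishes on $Q$, and for $x\in Q$ one of the integration variables in \eqref{loop} stays at distance at least $1$ from $x$. By \eqref{rho} and the semigroup law, the sum of $|\rho_{t,\bg}(x)|$ over these $\bg$ is, for $t\leqslant1$, at most a constant times
\[
\sup_{0<s<t}\int_{d(x,y)\geqslant1}p_s(x,y)\,p_{t-s}(y,x)\,dy\leqslant\sup_{0<s<t}\ \sup_{d(x,y)\geqslant1}p_s(x,y).
\]
This tends to zero with $t$ by \eqref{gauss}.
\end{proof}

\section{Estimates on the scalar heat kernel}\label{S6}

It remains to prove Proposition \ref{scalar}. Bounds of this kind are well known \cite{CLY,Gri}. For completeness we give a short proof by the level set method of De Giorgi and Stampacchia \cite{Sta}.

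\begin{proof}[Proof of Proposition \ref{scalar}]
By the coarea formula, the hypothesis gives the Federer-Fleming inequality \cite[Chapter 9]{Li}
\begin{equation}\label{sob}
\delta\|w\|_{m/(m-1)}\leqslant\|dw\|_1
\end{equation}
for every Lipschitz function $w$ with compact support in a ball of radius $r$. Applying it to approximations of the indicator function of $B(x,s)$, we see that $V(s)=\Vol B(x,s)$ satisfies $V'\geqslant\delta V^{1-1/m}$ for almost every $s<r$. Thus $V(s)\geqslant(\delta s/m)^m$, which is the first assertion.

For $\lambda>0$, let $\Pi_\lambda$ be the spectral projection of $\Delta$ on $[0,\lambda]$. Its kernel is smooth, real and $\Gamma$-invariant, so $\Pi_\lambda(x,x)$ attains a maximum $E$ at some point $x_0$. We claim that
\begin{equation}\label{weyl}
E\leqslant(2m+2)^{m+1}(\mu/\delta)^m,\qquad\text{where }\mu=\sqrt\lambda+r^{-1}.
\end{equation}
We may assume $E>0$. By the Cauchy-Schwarz inequality, $\|\cdot\|_\infty\leqslant\sqrt E\,\|\cdot\|_2$ on the range of $\Pi_\lambda$. Therefore $u=\Pi_\lambda(\cdot,x_0)/E$ satisfies
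\[
u(x_0)=1,\qquad\|u\|_2^2=1/E,\qquad|u|\leqslant1,\qquad|\Delta u|\leqslant\lambda.
\]
For $0<s<1$, set
\[
w_s=\big(u-r^{-1}d(x_0,\cdot)-s\big)_+,\qquad a(s)=\Vol\{w_s>0\},\qquad y(s)=\int_Xw_s\,dx.
\]
Then $0\leqslant w_s\leqslant1$, the support of $w_s$ is compact in $B(x_0,r)$, and $y>0$. Also $y$ is locally Lipschitz with $y'=-a$ almost everywhere. Integration by parts gives
\[
\|dw_s\|_2^2\leqslant\int_Xw_s\Delta u\,dx+r^{-1}\|dw_s\|_1\leqslant\lambda a+r^{-1}a^{1/2}\|dw_s\|_2.
\]
Hence $\|dw_s\|_2\leqslant\mu a^{1/2}$ and $\|dw_s\|_1\leqslant\mu a$. By H\"older's inequality and \eqref{sob}, $y\leqslant(\mu/\delta)\,a^{1+1/m}$, that is,
\[
-\big(y^{1/(m+1)}\big)'\geqslant\frac1{m+1}\,(\delta/\mu)^{m/(m+1)}.
\]
Integrating over $(\frac12,1)$ gives $y(\frac12)\geqslant(2m+2)^{-m-1}(\delta/\mu)^m$. On the other hand, $w_{1/2}\leqslant(u-\frac12)_+\leqslant u^2$, so $y(\frac12)\leqslant1/E$. This proves \eqref{weyl}.

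Finally, the spectral theorem and \eqref{weyl} give
\[
p_t(x,x)=t\int_0^\infty e^{-t\lambda}\,\Pi_\lambda(x,x)\,d\lambda\leqslant C_m\delta^{-m}\big(t^{-1}+r^{-2}\big)^{m/2}.\qedhere
\]
\end{proof}

\end{document}
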